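\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\defi}{\operatorname{def}}

\title[Sharp thresholds for graphs perturbed by a random regular graph]{Sharp thresholds for pancyclicity of graphs perturbed by a random regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large the minimum degree of an $n$-vertex graph $H$ must be for its union with a uniformly random $r$-regular graph, $r\in\{1,2\}$, to be Hamiltonian or pancyclic.
For $r=2$, the threshold for both properties is $\frac12\sqrt{n\log n}$.
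For $r=1$, it is $\sqrt{n(s+\frac12\log n)}$, where $s$ is the number of vertices missed by a maximum matching of $H$.
In each case the critical window has width of order $\sqrt n$, and we find the asymptotic value of the worst-case probability inside it.
This gives optimal forms of three theorems of Espuny D\'iaz and Gir\~ao.
\end{abstract}

\maketitle

\section{Introduction}

Hamilton cycles can be forced by density or by randomness.
By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ suffices in any graph on $n\geq3$ vertices.
P\'osa~\cite{Posa} showed that a random graph with average degree $C\log n$, for a large constant $C$, is Hamiltonian asymptotically almost surely (a.a.s.).
Bohman, Frieze and Martin~\cite{BFM} combined the two settings: any graph of linear minimum degree a.a.s.\ becomes Hamiltonian when sufficiently many random edges are added, and $O(n)$ of them are enough.
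Krivelevich, Kwan and Sudakov~\cite{KKS} strengthened the conclusion to \emph{pancyclicity}, the presence of a cycle of each length from $3$ to $n$.

Espuny D\'iaz and Gir\~ao~\cite{EG} considered adding a uniformly random $r$-regular graph $G_{n,r}$ instead.
For fixed $r\geq3$ this graph is a.a.s.\ Hamiltonian on its own~\cite{RW92,RW94}, which leaves $r\in\{1,2\}$.
Let $\defi(H)$ denote the \emph{deficiency} of $H$, the number of vertices not covered by a maximum matching.
They proved that $H\cup G_{n,r}$ is a.a.s.\ pancyclic in each of the following cases:
\begin{itemize}
\item $r=2$ and $\delta(H)=\omega(n^{3/4}\log^{1/4}n)$;
\item $r=1$, $\delta(H)=\omega(n^{3/4}\log^{1/4}n)$ and $\defi(H)=o(\delta(H)^2/n)$;
\item $r=1$ and $\delta(H)\geq(\sqrt2-1+\epsilon)n$, where the constant $\sqrt2-1$ is optimal.
\end{itemize}
They also asked for the least minimum degree that guarantees Hamiltonicity when $r=2$.
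Dragani\'c and Keevash~\cite{DK} showed that $(1+\epsilon)\sqrt{n\log n/2}$ is enough for a Hamilton cycle; their result does not concern pancyclicity.
Henderson, Longbrake, Mao and Morawski~\cite{HLMM} proved that no growing degree is needed for Hamiltonicity if $H$ is regular.
Mao, Yuan and Zhou~\cite{MYZ} extended the third result above from perfect matchings to random clique factors.

We obtain the optimal form of all three results.
Throughout, $\Phi$ is the standard normal distribution function, $c$ is a fixed real number, $d=d(n)$ is an integer, and $H$ has $n$ vertices.

\begin{theorem}\label{thm:two}
Let $d=\frac12\sqrt{n\log n}+(c+o(1))\sqrt n$.
If $\delta(H)\geq d$, then
\[\PP[H\cup G_{n,2}\text{ is pancyclic}]\geq\Phi(\sqrt2\,c)-o(1).\]
For $H=K_{d,n-d}$, the probability that $H\cup G_{n,2}$ is Hamiltonian is at most $\Phi(\sqrt2\,c)+o(1)$.
\end{theorem}

Thus $\delta(H)\geq f(n)$ guarantees that $H\cup G_{n,2}$ is a.a.s.\ Hamiltonian, or a.a.s.\ pancyclic, if and only if $f(n)=\frac12\sqrt{n\log n}+\omega(\sqrt n)$.
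This answers the question from~\cite{EG}.

Our threshold is smaller by a factor of $\sqrt2$ than the bound in~\cite{DK}, which is stated there to be tight.
The reason is that the arXiv version of~\cite{DK} identifies $G_{n,2}$ with the graph of a uniform permutation conditioned to have no cycles of length one or two.
A $2$-regular graph with $k$ cycles arises from $2^k$ permutations, so these distributions differ.
The permutation model has about $\log n$ cycles, whereas $G_{n,2}$ has about $\frac12\log n$.
The lower bound of~\cite{DK} is valid for the permutation model, but not for the uniform one.
In Section~\ref{sec:conc} we determine the critical window for the permutation model too.

For random perfect matchings, a single formula covers every value of the deficiency.
Here $n$ is even.
Every graph has a matching with at least $\min\{\delta(H),\lfloor n/2\rfloor\}$ edges, so
\begin{equation}\label{eq:def}
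\defi(H)=0\qquad\text{or}\qquad 2\delta(H)\leq n-\defi(H).
\end{equation}
For even $s$ with $2d\leq n-s$, let $H_{d,s}$ be obtained from $K_{d,n-d}$ by adding a matching with $(n-s)/2-d$ edges inside the part of size $n-d$.
It has minimum degree $d$ and deficiency $s$.

\begin{theorem}\label{thm:def}
Let $s=s(n)\geq0$ be even, let $d=\sqrt{n(s+\frac12\log n)}+(c+o(1))\sqrt n$, and suppose that $2d\leq n-s$.
Define $\sigma>0$ by
\begin{equation}\label{eq:sigma}
\sigma^2=\Bigl(1-\frac dn\Bigr)^2+\frac{\log n}{2s+\log n}.
\end{equation}
If $\delta(H)\geq d$ and $\defi(H)=s$, then
\[\PP[H\cup G_{n,1}\text{ is pancyclic}]\geq\Phi(\sqrt2\,c/\sigma)-o(1).\]
For $H=H_{d,s}$, the probability that $H\cup G_{n,1}$ is Hamiltonian is at most $\Phi(\sqrt2\,c/\sigma)+o(1)$.
\end{theorem}

By~\eqref{eq:def} and since $\sigma\leq\sqrt2$, letting $c$ grow shows that $H\cup G_{n,1}$ is a.a.s.\ pancyclic whenever
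\begin{equation}\label{eq:aas}
\delta(H)\geq\sqrt{n\bigl(\defi(H)+\tfrac12\log n\bigr)}+\omega(\sqrt n).
\end{equation}
In particular, the threshold for graphs with a perfect matching is $\sqrt{n\log n/2}$.
With no assumption on the deficiency we obtain the following.

\begin{theorem}\label{thm:one}
Let $d=(\sqrt2-1)n+(c+o(1))\sqrt n$.
If $\delta(H)\geq d$, then
\[\PP[H\cup G_{n,1}\text{ is pancyclic}]\geq\Phi\bigl((4+3\sqrt2)c\bigr)-o(1).\]
For $H=K_{d,n-d}$, the probability that $H\cup G_{n,1}$ is Hamiltonian is at most $\Phi((4+3\sqrt2)c)+o(1)$.
\end{theorem}

Several of our tools come from earlier work.
From~\cite{EG} we take the insertion of a path into a random edge between the neighbourhoods of its ends, the use of triangles to adjust cycle lengths, and the bipartite obstruction.
From~\cite{DK} we take the random labelling of a fixed cycle structure, the separate treatment of cycles longer than about $\sqrt n$, and the count of components in the obstruction.
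To reach the critical window, we must use almost all the random edges inside a neighbourhood.
We do this by serving last those paths which have the most options and, when there are many paths, by inserting them from longest to shortest.

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:prop} collects properties of the random graphs.
Section~\ref{sec:two} proves Theorem~\ref{thm:two} together with Theorem~\ref{thm:def} for small $s$.
Section~\ref{sec:one} treats large $s$ and deduces Theorem~\ref{thm:one}.
We close with some remarks in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and parameters}

All graphs have vertex set $V=[n]$, logarithms are natural, and $n$ is large.
We omit rounding where it has no effect.
We write $e_G(X,Y)$ for the number of edges of $G$ with one end in $X$ and the other in $Y$, and $e_G(X)=e_G(X,X)$.
A single vertex counts as a path whose two ends coincide.
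Suppose that $Q$ is a path with ends $x,y$, that $zz'$ is an edge of a cycle disjoint from $Q$, and that $xz,yz'\in E(H)$.
To \emph{insert} $Q$ into $zz'$ is to replace this edge by $zx$, $Q$ and $yz'$.

Theorems~\ref{thm:two} and~\ref{thm:def} share the following setting.
Let $r\in\{1,2\}$ and let $d$ and $H$ be as in the relevant theorem.
When $r=2$ we put $s=0$, whatever the deficiency of $H$, and define $\sigma$ by~\eqref{eq:sigma}, so that $\sigma\to\sqrt2$.
Let
\[\lambda=\frac{rd^2}{2n},\qquad \mu=\frac{\log n}4,\qquad \kappa=\frac s2+\mu,\qquad p=\Phi\Bigl(\frac{\sqrt{2r}\,c}{\sigma}\Bigr),\qquad \ell=\Bigl\lceil\frac nd\log^2n\Bigr\rceil.\]
In both theorems the claimed probability is $p+o(1)$, and the hypothesis on $d$ gives
\begin{equation}\label{eq:lambda}
\lambda=\kappa+(c+o(1))\sqrt{2r\kappa}.
\end{equation}
The condition $2d\leq n-s$ implies $s\leq(3-2\sqrt2+o(1))n$.
Hence $s\leq n/5$ and $s\leq d/2$.

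By passing to subsequences, we may assume that either $s\leq\log^{100}n$ for all $n$ (the \emph{sparse case}, which includes $r=2$) or $s>\log^{100}n$ for all $n$ (the \emph{dense case}).
In the sparse case, $\lambda$ is at most polylogarithmic, and both $\log d$ and $\log\ell$ are $\frac12\log n+O(\log\log n)$.

\subsection{Exposing the random graph}

If $r=1$, let $M$ be a maximum matching of $H$, let $R$ be the set of the $s$ uncovered vertices, and call the edges of $M$ \emph{blocks}.
If $r=2$, let $M$ and $R$ be empty and call the single vertices \emph{blocks}.
Put $V'=V\setminus R$ and $n'=n-s$.
Since $R$ is independent in $H$, for each $x\in V$ we can fix a set
\[N^*(x)\subseteq N_H(x)\cap V'\quad\text{with}\quad |N^*(x)|=\begin{cases}d&\text{if }x\in R,\\ d-s&\text{otherwise.}\end{cases}\]

Let $G^0$ be a copy of $G_{n,r}$.
Independently, let $\tau$ be chosen uniformly among the permutations of $V$ which map blocks to blocks.
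Then $G=\tau(G^0)$ is distributed as $G_{n,r}$.
We call the multigraph $T=M\cup G^0$ the \emph{template}, and put $F=\tau(T)=M\cup G$.
The components of $F$ are cycles and $s/2$ paths, and the ends of these paths form the set $R$.
A common edge of $M$ and $G$ is regarded as a cycle with two vertices.
Choices that depend only on the shape of $F$ are always made in $T$ and then transported by $\tau$.

The restrictions $\tau|_R$ and $\tau|_{V'}$ are independent.
If $\tau$ has been revealed on some blocks, then the image of a vertex of any other block is uniform over the unoccupied vertices of $V'$.

\subsection{Probabilistic tools}

We write $(X)_b=X(X-1)\cdots(X-b+1)$.

\begin{lemma}\label{lem:moments}
Let $\nu\to\infty$ with $\nu\leq(\log n)^{O(1)}$.
Suppose that $\EE(X)_b=\nu^b+O(n^{-1/3})$ for each fixed $b$.
Then $(X-\nu)/\sqrt\nu$ converges in distribution to a standard normal variable, and $\EE(X-\nu)^4=O(\nu^2)$.
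\end{lemma}

\begin{proof}
Each power $(X-\nu)^b$ is a linear combination of falling factorials, with coefficients polynomial in $\nu$.
So its expectation differs by $o(1)$ from the corresponding central moment of a Poisson variable of mean $\nu$.
Now apply the method of moments.
\end{proof}

We also use McDiarmid's version of Talagrand's inequality~\cite{McD}.

\begin{lemma}\label{lem:mcd}
For every $a>0$ there is $C>0$ with the following property.
Let $X\geq0$ be a function of a family of independent uniformly random permutations.
Suppose that swapping two entries of one permutation changes $X$ by at most $a$, and that whenever $X=x$ there are at most $ax$ entries whose values guarantee $X\geq x$.
If $m$ is a median of $X$, then $\PP[|X-m|\geq t]\leq C\exp(-t^2/(C(m+t)))$ for all $t>0$.
\end{lemma}

Integrating this bound gives $|\EE X-m|=O(\sqrt m+1)$.
Hence, for constant $a$, with probability $1-n^{-\omega(1)}$ we have
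\begin{equation}\label{eq:conc}
|X-\EE X|\leq\sqrt{\EE X}\log n+\log^2n.
\end{equation}

\section{Properties of random matchings and 2-factors}\label{sec:prop}

We begin with the cycles of $F$.
Let $\xi_m$ be the number of those with at most $m$ vertices.

\begin{lemma}\label{lem:cycles}
A.a.s.\ $F$ has at most $\log^2n$ cycles.
In the sparse case, if $\log m=\frac12\log n+O(\log\log n)$, then $(\xi_m-\mu)/\sqrt\mu$ converges in distribution to a standard normal variable.
\end{lemma}

\begin{proof}
Let $n!\,a_n$ be the number of $2$-regular graphs on $[n]$.
It is classical that $a_n=e^{-3/4}(\pi n)^{-1/2}(1+O(1/n))$; see~\cite[Chapter~VI]{FS}.
Let $k_1,\dots,k_b$ be positive integers with sum $k$, each at least $3$ if $r=2$.
By direct counting, the expected number of ordered $b$-tuples of distinct cycles of $F$ consisting of $k_1,\dots,k_b$ blocks is
\[q_k\prod_{j=1}^b\frac1{2k_j},\qquad\text{where}\quad q_k=\frac{a_{n-k}}{a_n}\ \text{ if }r=2,\qquad q_k=\prod_{i=0}^{k-1}\frac{n'-2i}{n-1-2i}\ \text{ if }r=1.\]
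We have $q_k=O(n/(n-k+1))$ if $r=2$, and $q_k\leq n/(n-2k+1)$ if $r=1$.
So the expected number of cycles is $O(\log n)$, and the first claim follows from Markov's inequality.

In the sparse case, $q_k=1+O(k(s+1)/n)$ for $k\leq bm$.
Hence $\EE(\xi_m)_b=\nu^b+O(n^{-1/3})$ with $\nu=\frac12\log m+O(1)=\mu+o(\sqrt\mu)$, and Lemma~\ref{lem:moments} applies.
\end{proof}

A \emph{segment} is a sequence of $\ell$ distinct vertices of $V'$ forming a path in $F$.
There are at most $2n$ segments.
The next lemma supplies chords, and lets us merge cycles which contain segments.

\begin{lemma}\label{lem:segments}
A.a.s.\ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u_1\dots u_\ell$ and $v_1\dots v_\ell$ are segments with $u_i\neq v_i$ for all $i$, then $u_iv_i\in E(H)$ for some $i$.
\item If $I$ and $J$ are vertex-disjoint segments, then there are edges $xy$ of $I$ and $zz'$ of $J$ with $xz,yz'\in E(H)$.
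\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $T$ and consider the following experiment.
We fix a list of at most $2\ell$ distinct blocks and reveal $\tau$ on them in order.
At least $\ell/10$ of the steps are \emph{trials}.
Before a trial we name a vertex $u$ of the next block and a vertex $w\in V$, possibly using what has been revealed.
The trial succeeds if $\tau(u)\in N^*(w)$.

If the images of the listed blocks cover half of a given set $N^*(w)$, then they include at least $d/8$ of the at most $d$ blocks meeting it.
Since $\ell=o(n)$, this has probability at most $2^d(4\ell/n')^{d/8}\leq e^{-d}$.
As long as no set $N^*(w)$ is half covered, each trial succeeds with conditional probability at least $d/(4n)$.
So all trials fail with probability at most
\[ne^{-d}+(1-d/(4n))^{\ell/10}=n^{-\omega(1)}.\]
We apply this to a fixed pair of segments of $T$; a union bound then completes the proof.

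For (i), we are done if some $\{u_i,v_i\}$ is a block, since $M\subseteq H$.
Otherwise, each block meets at most four of these pairs.
We may therefore choose greedily at least $\ell/8$ indices $i$ so that all the corresponding vertices $u_i,v_i$ lie in different blocks.
For each such $i$, reveal $\tau(u_i)$ and then run a trial with $u=v_i$ and $w=\tau(u_i)$.

For (ii), let $I'$ and $J'$ be the interiors of $I$ and $J$.
Running the experiment on the blocks meeting $I'$, once for each $w\in V$, shows that with probability $1-n^{-\omega(1)}$ the set $\tau(V(I'))$ meets every $N^*(w)$.
Now consider a further experiment, which starts by revealing all blocks meeting $I$.
The blocks meeting $J'$ are contained in $J$, so they are still unrevealed.
Choose at least $\ell/10$ edges $zz'$ of $J'$ whose ends all lie in different blocks.
For each of them, reveal $\tau(z)$ and choose $x\in V(I')$ with $\tau(x)\in N^*(\tau(z))$, or an arbitrary $x\in V(I')$ if there is none.
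Let $y$ follow $x$ on $I$, and run a trial with $u=z'$ and $w=\tau(y)$.
When $\tau(V(I'))$ meets every $N^*(w)$, any successful trial gives the required edges.
\end{proof}

\begin{lemma}\label{lem:pan}
Suppose that Lemma~\ref{lem:segments}\textup{(i)} holds, and that $H\cup G$ has a Hamilton cycle with fewer than $n/(2\ell+2)$ edges outside $F$.
Then $H\cup G$ is pancyclic.
\end{lemma}

\begin{proof}
Let the cycle be $v_1\dots v_n$, with indices modulo $n$, and let $3\leq k\leq n$.
For each $i$, consider the sequences $v_i\dots v_{i+\ell-1}$ and $v_{i+k-1}\dots v_{i+k+\ell-2}$.
An edge of the cycle meets one of these for at most $2\ell+2$ values of $i$.
So, for some $i$, all edges of the cycle meeting them belong to $F$.
Vertices of $R$ have degree one in $F$, so both sequences are segments.
Hence $v_jv_{j+k-1}\in E(H)$ for some $j$, and this closes a cycle of length $k$.
\end{proof}

Finally, we need the fluctuations of edge counts in a random perfect matching.

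\begin{lemma}\label{lem:clt}
Let $r=1$, and let $X,Y\subseteq V$ be fixed sets of size $d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The variable $(e_G(X)-\lambda)/((1-d/n)\sqrt\lambda)$ converges in distribution to a standard normal variable.
\item For all $t>0$ we have $\PP[e_G(X,Y)\leq e_G(X)-t]=O(1/t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any set $\cE$ of pairs, $Z=|E(G)\cap\cE|$ satisfies $\EE Z=|\cE|/(n-1)\leq n/2$ and $\EE(Z)_2\leq|\cE|^2/((n-1)(n-3))$.
Hence
\begin{equation}\label{eq:var}
\operatorname{Var}Z\leq3\,\EE Z.
\end{equation}

(i) Put $\alpha=d/n\leq1/2$ and $p_j=\PP[e_G(X)=j]$.
By symmetry we may fix $G$ and choose $X$ at random, which gives
\[p_j=\binom nd^{-1}\frac{(n/2)!\,2^{d-2j}}{j!\,(d-2j)!\,(n/2-d+j)!},\qquad \frac{p_{j+1}}{p_j}=\frac{(d-2j)(d-2j-1)}{4(j+1)(n/2-d+j+1)}.\]
Note that $d-2\lambda=(1-\alpha)d$ and $n/2-d+\lambda=(1-\alpha)^2n/2$.
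For $j=\lambda+O(\sqrt\lambda)$ we thus obtain
\[\log\frac{p_{j+1}}{p_j}=-\frac{j-\lambda}{\lambda}\Bigl(\frac{2\alpha}{1-\alpha}+1+\frac{\alpha^2}{(1-\alpha)^2}\Bigr)+O\Bigl(\frac1\lambda\Bigr)=-\frac{j-\lambda}{(1-\alpha)^2\lambda}+O\Bigl(\frac1\lambda\Bigr).\]
Summing, $p_j/p_{\lfloor\lambda\rfloor}=\exp(-(j-\lambda)^2/(2(1-\alpha)^2\lambda)+o(1))$ in this range.
As $\EE e_G(X)=\lambda+O(1)$, the bound~\eqref{eq:var} gives tightness, and (i) follows.

(ii) Let $m=d|X\setminus Y|/(n-1)$.
We have $e_G(X,Y)-e_G(X)=e_G(X,Y\setminus X)-e_G(X\setminus Y)$.
The first term on the right has mean $m$, and the second has mean at most $m/2$.
By~\eqref{eq:var} and Chebyshev's inequality, the probability in question is at most $9m/(m/2+t)^2=O(1/t)$.
\end{proof}

\section{Perturbing by a 2-factor}\label{sec:two}

This section deals with the sparse case, so it covers Theorem~\ref{thm:two} and also Theorem~\ref{thm:def} for $s\leq\log^{100}n$.
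The plan is to spend one edge of $G$ between two neighbourhoods on each path and each short cycle of $F$.
This produces a $2$-factor all of whose cycles contain segments.
Lemma~\ref{lem:segments} then merges these cycles and provides all shorter lengths.

Call a component of $F$ \emph{short} if it has fewer than $5\ell$ vertices, and \emph{long} otherwise.
Define the following \emph{guards}: the first and the last $2\ell+1$ vertices of each long path, and some $2\ell+1$ consecutive vertices of each long cycle.
Every guard contains two disjoint segments.
A vertex is \emph{protected} if it lies in a guard or in a short component.
An edge of $G$ is \emph{free} if neither of its ends is protected.
Free edges lie in $V'$ and join distinct blocks.
If $F$ has at most $\log^2n$ cycles, then only $n^{1/2+o(1)}$ vertices are protected.

\begin{lemma}\label{lem:free}
Condition on a template with at most $\log^2n$ cycles.
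Condition also on the images of at most two vertices, each lying in $R$ or in a block of protected vertices.
Let $X,Y\subseteq V'$ be fixed sets with sizes between $d-s$ and $d$, and let $Z$ count the free edges with one end in $X$ and the other in $Y$.
Then $Z$ satisfies the hypothesis of Lemma~\ref{lem:moments}, uniformly in all these choices, for some $\nu$ with $\lambda-o(1)\leq\nu\leq2\lambda$.
If $X=Y$, then $\nu=\lambda+o(1)$.
\end{lemma}

\begin{proof}
Let $\cE$ be the set of pairs with one vertex in $X$ and the other in $Y$ which are not blocks and avoid the occupied blocks.
Then $\binom{d-s-4}2-d\leq|\cE|\leq d^2$, and $|\cE|\leq\binom d2$ if $X=Y$.
So $\nu=r|\cE|/n$ has the stated size.

To compute $\EE(Z)_b$, we sum over ordered $b$-tuples of distinct free edges of the template.
The number of tuples whose ends lie in $2b$ different blocks is $(rn/2)^b(1-O(n^{-0.4}))$.
Each of them is mapped into $\cE$ with probability $(2|\cE|/n^2)^b(1+O(n^{-0.4}))$, since every vertex lies in at most $2d$ pairs of $\cE$.
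These tuples contribute $\nu^b+O(n^{-1/3})$.

After the blocks are contracted, any other tuple forms $a<b$ disjoint paths, which together involve $a+b\geq2a+1$ blocks.
For each $a$ there are $O(n^a)$ such tuples.
All the blocks involved must be mapped to blocks meeting $X\cup Y$, which has probability $O((d/n)^{2a+1})$.
The contribution is $O((d^2/n)^ad/n)=O(n^{-1/3})$.
\end{proof}

Let $m$ be as in Lemma~\ref{lem:cycles}, and let $\zeta$ be a standard normal variable independent of $T$.
That lemma and~\eqref{eq:lambda} give
\begin{equation}\label{eq:average}
\EE\,\Phi\Bigl(\frac{\lambda-s/2-\xi_m}{\sqrt\lambda}\Bigr)=\PP\bigl[\xi_m-\mu+\sqrt\lambda\,\zeta\leq\lambda-\kappa\bigr]=\Phi\Bigl(\frac{\lambda-\kappa}{\sqrt{\lambda+\mu}}\Bigr)+o(1)=p+o(1),
\end{equation}
because $\sigma^2=1+\mu/\kappa+o(1)$.

\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:def} in the sparse case]
Delete one edge from each short cycle of $F$, and call the result $F'$.
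Let $Q_1,\dots,Q_K$ be the path components of $F'$, so that $K=s/2+\xi_{5\ell-1}$.
Let $x_i,y_i$ be the ends of $Q_i$.
These vertices and their neighbours in $F$ are protected.
Let $Z_i$ be the set of free edges with one end in $N^*(x_i)$ and the other in $N^*(y_i)$.

\smallskip\noindent\textbf{Step 1.}
We show that, with probability at least $p-o(1)$, the sets $Z_1,\dots,Z_K$ have distinct representatives.
Condition on a template with at most $\log^2n$ cycles and with $|K-\lambda|\leq\lambda^{2/3}$.
Both properties hold a.a.s.\ by Lemma~\ref{lem:cycles} and~\eqref{eq:lambda}.
Put $\eta=\lambda^{-1/8}$.
For each $i$, condition further on $x_i$ and $y_i$, apply Lemmas~\ref{lem:free} and~\ref{lem:moments}, and average over $x_i$ and $y_i$.
Since $(K-\nu)/\sqrt\nu$ decreases with $\nu$, we get
\begin{equation}\label{eq:Zi}
\PP[|Z_i|<K]\leq\Phi\Bigl(\frac{K-\lambda}{\sqrt\lambda}\Bigr)+o(1),\qquad \PP[|Z_i|<(1-\eta)K]=O\Bigl(\frac{\lambda^2}{(\eta\lambda)^4}\Bigr)=o(1/K).
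\end{equation}
In particular, a.a.s.\ all the sets $Z_i$ have size at least $(1-\eta)K$.

Choose representatives greedily, in increasing order of $|Z_i|$.
This can only fail if, for some $j\leq K$, the $j$th smallest set has fewer than $j$ elements.
If all sets have size at least $(1-\eta)K$, then $j>(1-\eta)K$, so more than $(1-\eta)K$ of the sets have fewer than $K$ elements.
By Markov's inequality and~\eqref{eq:Zi}, the probability of failure is therefore at most $\Phi((K-\lambda)/\sqrt\lambda)+o(1)$.
Averaging over $T$ with~\eqref{eq:average} proves the claim.

\smallskip\noindent\textbf{Step 2.}
Suppose that the conclusion of Lemma~\ref{lem:segments} holds, and that we have distinct edges $z_iz_i'\in Z_i$ with $z_i\in N^*(x_i)$ and $z_i'\in N^*(y_i)$.
Delete all the edges $z_iz_i'$ from $F'$, and add all the edges $x_iz_i$ and $y_iz_i'$.
The result is a $2$-factor of $H\cup G$ in which every guard is intact.

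Every cycle $D$ of this $2$-factor contains a guard.
This is clear if $D$ contains an end of a long path of $F$.
Otherwise, the added edges in $D$ all occur in subpaths $z_iQ_iz_i'$, where $Q_i$ comes from a short component.
Replacing each such subpath by the edge $z_iz_i'$ gives a long cycle of $F$, and the guard of that cycle lies in $D$.

Let the cycles of the $2$-factor be $D_1,\dots,D_q$, so that $q\leq s+\log^2n$.
Choose disjoint segments $I_j,J_j$ in each $D_j$.
For $j=1,\dots,q-1$ in turn, apply Lemma~\ref{lem:segments}(ii) to $J_j$ and $I_{j+1}$, and replace the edges $xy,zz'$ it provides by $xz,yz'$.
Each replacement merges two cycles and leaves the other segments intact.
We obtain a Hamilton cycle with at most $2K+2q=o(n/\ell)$ edges outside $F$.
By Lemma~\ref{lem:pan}, $H\cup G$ is pancyclic.

\smallskip\noindent\textbf{The extremal graphs.}
Let $H=K_{d,n-d}$ if $r=2$ and $H=H_{d,s}$ if $r=1$, and let $A$ be the part of size $d$.
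If $r=1$, choose $M$ to consist of the added matching and $d$ edges leaving $A$.
Then $(H\cup G)-A$ has the same components as $F-A$.
The multigraph $F-A$ has $n-d$ vertices and $n-s/2-2d+e_G(A)$ edges.
If $\xi^A$ denotes the number of cycles of $F$ which miss $A$, it therefore has $d+s/2-e_G(A)+\xi^A$ components.
Deleting $d$ vertices from a Hamiltonian graph leaves at most $d$ components, so Hamiltonicity requires
\begin{equation}\label{eq:necessary}
e_G(A)\geq s/2+\xi^A.
\end{equation}

Let $m=n/(d\log^3n)$, and condition on a template with at most $\log^2n$ cycles.
The probability that some cycle with at most $m$ vertices meets $A$ is at most $m\log^2n\cdot d/n'=o(1)$.
So a.a.s.\ $\xi^A\geq\xi_m$.
Moreover, $A$ contains no edge of $M$ and no vertex of $R$.
The expected number of non-free edges of $G$ inside $A$ is thus $n^{1/2+o(1)}d^2/n^2=o(1)$.
By Lemma~\ref{lem:free} with $X=Y=A$, the conditional probability of~\eqref{eq:necessary} is at most $\Phi((\lambda-s/2-\xi_m)/\sqrt\lambda)+o(1)$.
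By~\eqref{eq:average}, $H\cup G$ is Hamiltonian with probability at most $p+o(1)$.
\end{proof}

\section{Perturbing by a perfect matching}\label{sec:one}

We now consider the dense case, in which $r=1$ and $s>\log^{100}n$.
Let $K=s/2$, the number of paths of $F$.
Then
\[\log n\leq(2K)^{0.01},\qquad\lambda=K+(c+o(1))\sqrt{2K},\qquad\sigma=1-d/n+o(1).\]
The derivation of~\eqref{eq:necessary} remains valid.
Hence, by Lemma~\ref{lem:clt}(i), $H_{d,s}\cup G$ is Hamiltonian with probability at most $\PP[e_G(A)\geq K]=p+o(1)$.
It remains to prove the lower bound on the probability of pancyclicity.

The paths of $F$ may now be too short to contain guards.
Instead, we grow a single cycle by inserting them one at a time.
On average, each path brings into the cycle about one edge that can be used for a later insertion.
Inserting the longest paths first builds up a surplus of such edges, which lasts until nearly the end.

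Let $P_1,\dots,P_K$ be the paths of $F$ in non-increasing order of length, with ties broken in the template, and let $x_i,y_i\in R$ be the ends of $P_i$.
Call an edge of $G$ \emph{inner} if it lies in $V'$.
Let $W_t$ be the number of inner edges on $P_1,\dots,P_t$.
Put
\[t_0=K^{0.2},\qquad t_1=K^{0.3},\qquad t_2=K^{0.7},\qquad L=\frac nK\log^2n.\]
We call $P_i$ a \emph{middle} path if $t_1<i\leq K/2$, and a \emph{late} path if $i>K-t_2$.

\begin{lemma}\label{lem:template}
A.a.s.\ the following hold.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $F$ has at most $\log^2n$ cycles, and each of its components has at most $L$ vertices.
\item $W_K=(1+O(\log n/\sqrt K))\,n'^2/(2n)$; in particular, $W_K\geq0.3n$.
\item $W_K-W_{K-t_2}\leq8nt_2^2/K^2$.
\item $W_t\geq(W_K/K)(t+\min\{t,K-t\}/200)$ for all $0\leq t\leq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of cycles is bounded in Lemma~\ref{lem:cycles}.
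Starting at any vertex, alternately reveal an edge of $G$ and follow an edge of $M$, until the walk reaches $R$ or closes up.
Each revealed edge leads to $R$ with conditional probability at least $(s-1)/n\geq K/n$.
So the probability that some component has more than $L$ vertices is at most $n(1-K/n)^{L/3}=o(1)$, which gives (T1).

By~\eqref{eq:var}, the number of inner edges is a.a.s.\ within $\sqrt n\log n$ of $n'^2/(2n)$.
At most $L\log^2n$ of them lie on cycles.
As $n'\geq4n/5$, this gives (T2).

Next, let $j\in\{t_2,K/100\}$ and $h=\lceil8jn/K^2\rceil$.
Explore $K/2$ paths one after another, each from an unexplored vertex of $R$.
At least $K$ other vertices of $R$ remain unexplored throughout.
So each path, conditionally on the previous ones, has at most $h$ edges of $G$ with probability at least
\[1-(1-K/n)^h\geq1-e^{-8j/K}\geq6j/K.\]
By Chernoff's inequality, a.a.s.\ at least $j$ paths have this property.
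Each of them has at most $h-1\leq8jn/K^2$ inner edges, and hence $W_K-W_{K-j}\leq8nj^2/K^2$.
Taking $j=t_2$ gives (T3).

Finally, $f(t)=W_t/W_K-t/K$ is concave, since longer paths have at least as many inner edges, and $f(0)=f(K)=0$.
For $j=K/100$ we have $W_K-W_{K-j}\leq W_K/300$, so $f(K-j)\geq1/200$.
By concavity, $f(t)\geq\min\{t,K-t\}/(200K)$ for all $t$, which is (T4).
\end{proof}

For $x,y\in V$, not necessarily distinct, let $Z(x,y)$ be the set of edges of $G$ with one end in $N^*(x)$ and the other in $N^*(y)$.
All of these edges are inner.
Let $z_t(x,y)$ be the number of them which lie on $P_1,\dots,P_t$.

\begin{lemma}\label{lem:Z}
A.a.s.\ the following hold for all $x,y\in V$.
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item Each path $P_i$ contains at most $\log^3n$ edges of $Z(x,y)$.
\item The middle paths together contain at least $K/20$ edges of $Z(x,y)$.
\item If $x,y\in R$ and $t_0\leq t\leq K-t_2$, then $z_t(x,y)\geq t+\min\{t,K-t\}/400$.
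\item If $x,y\in R$, then $z_{K-t_2}(x,y)\geq K-K^{0.55}$ and $z_{K-t_2}(x,y)\geq|Z(x,y)|-O(K^{0.4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on a template satisfying (T1)--(T4), and fix $x$ and $y$.
An inner edge of the template which is not a block is mapped by $\tau$ to a uniformly random one of the $n'(n'-2)/2$ pairs in $V'$ which are not blocks.
Let $\rho$ be the probability that its image belongs to $Z(x,y)$.
The number of suitable pairs lies between $\binom{d/2}2-d$ and $d^2$, and is at least $\binom d2-d$ if $x,y\in R$.
By (T2),
\begin{equation}\label{eq:rho}
K/5\leq\rho W_K\leq3K,\qquad\text{and}\qquad \rho W_K\geq K-O(\sqrt K\log n)\ \text{ if }x,y\in R.
\end{equation}
In particular, $\rho\leq10K/n$.

Let $S$ be a set of such edges of the template.
The number of them that are mapped into $Z(x,y)$ has mean $\rho|S|$.
The map $\tau|_{V'}$ is given by a uniform permutation of the blocks and an independent permutation of two points for each block.
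One swap affects at most four edges, and the image of an edge is determined by four entries.
So Lemma~\ref{lem:mcd} applies, and~\eqref{eq:conc} holds for this count.
By a union bound, we may assume it holds for all $x,y$ and all the polynomially many sets $S$ used below.

On a single path the mean is at most $\rho L\leq10\log^2n$, which gives (Z1).
On the first $K/2$ paths it is at least $K/10$, by (T4) and~\eqref{eq:rho}.
Discarding at most $t_1\log^3n$ edges on the first $t_1$ paths gives (Z2).
For $x,y\in R$ and $t_0\leq t\leq K-t_2$, the same two facts and~\eqref{eq:conc} give
\[z_t(x,y)\geq t+\min\{t,K-t\}/200-O(\sqrt t\log n).\]
The error term is $o(\min\{t,K-t\})$ in this range, so (Z3) holds.

On the late paths the mean is $O(t_2^2/K)=O(K^{0.4})$, by (T3).
On the cycles it is $O(\log^4n)$, by (T1), if we disregard the at most $\log^2n$ edges which are blocks.
This gives the second part of (Z4).
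Also, the mean of $z_{K-t_2}(x,y)$ is at least $K-O(\sqrt K\log n)$ by~\eqref{eq:rho}, which gives the first part.
\end{proof}

Call a late path $P_i$ \emph{good} if $|Z(x_i,y_i)|\geq K+K^{0.45}$.
The next lemma is the only place in the dense case where we lose more than $o(1)$ in probability.

\begin{lemma}\label{lem:good}
With probability at least $p-o(1)$, there are at least $K^{0.6}$ good paths.
\end{lemma}

\begin{proof}
We do not condition on the template here.
For fixed $x,y\in R$, Lemma~\ref{lem:clt} gives
\[\PP[|Z(x,y)|<K+K^{0.45}]\leq\PP[e_G(N^*(x))<K+2K^{0.45}]+o(1)=1-p+o(1),\]
uniformly in $x$ and $y$.
All the sets $Z(x,y)$ are determined by $T$ and $\tau|_{V'}$.
Given these, $(x_i,y_i)$ is a uniformly random pair of distinct vertices of $R$.
So each late path fails to be good with probability at most $1-p+o(1)$.
By Markov's inequality, more than $t_2-K^{0.6}=(1-o(1))t_2$ of them fail with probability at most $1-p+o(1)$.
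\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:def} in the dense case]
With probability at least $p-o(1)$, the conclusions of Lemmas~\ref{lem:segments} and~\ref{lem:template}--\ref{lem:good} all hold.
We show that $H\cup G$ is then pancyclic.

\smallskip\noindent\textbf{Step 1.}
We build an initial cycle.
For each $j\leq t_0$, choose a vertex $u_j$ and an edge $a_jb_j\in Z(u_j,u_j)$, both on middle paths, so that the triangles $a_ju_jb_j$ are disjoint.
Arrange the $2t_0$ paths $P_1,\dots,P_{t_0}$ and $a_ju_jb_j$ ($j\leq t_0$) cyclically.
Join the last vertex $x$ of each to the first vertex $y$ of the next by a path $xzz'y$, where $zz'\in Z(x,y)$ lies on a middle path and avoids all vertices used so far.
These choices are possible by (Z2), since $G$ is a matching.
We obtain a cycle $C_0$ whose vertices are those of $P_1,\dots,P_{t_0}$ together with a set $U$ of $7t_0$ vertices of middle paths.

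\smallskip\noindent\textbf{Step 2.}
Call a middle path \emph{broken} if it meets $U$.
Delete $U$ from the broken paths, and delete one edge from each cycle of $F$.
The broken paths and the cycles thereby turn into at most $15t_0$ \emph{leftover} paths.
For each leftover path, with ends $x$ and $y$ say, reserve a different edge of $Z(x,y)$ on an unbroken middle path.
This is possible by (Z1) and (Z2).

Call an edge \emph{lost} if it is reserved or lies on a broken path.
No edge of $P_1,\dots,P_{t_1}$ is lost.
By (Z1), each set $Z(x,y)$ contains at most $8t_0\log^3n=o(t_1)$ lost edges.

\smallskip\noindent\textbf{Step 3.}
For $t=t_0,\dots,K-t_2-1$ in turn, if $P_{t+1}$ is not broken, insert it into an edge of $Z(x_{t+1},y_{t+1})$ which lies on $P_1,\dots,P_t$ and is neither lost nor previously used.
Any such edge belongs to the current cycle.
Fewer than $t$ edges have been used, so (Z3) leaves more than $\min\{t,K-t\}/400$ unused candidates.
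If $t\leq t_1$, none of them is lost.
If $t>t_1$, there are at least $t_1/400$ candidates, of which $o(t_1)$ are lost.
So every insertion can be made.

\smallskip\noindent\textbf{Step 4.}
Insert the late paths, leaving the good ones until last.
Again we use only edges on $P_1,\dots,P_{K-t_2}$ which are neither lost nor previously used.
When a path which is not good is considered, at most $K-K^{0.6}$ edges have been used.
By (Z4), it has at least $K^{0.6}-K^{0.55}-o(t_1)>0$ options.
When a good path is considered, at most $K$ edges have been used, and (Z4) leaves at least $K^{0.45}-O(K^{0.4})>0$ options.
Finally, insert each leftover path into its reserved edge.
The result is a Hamilton cycle with $O(K)$ edges outside $F$.

\smallskip\noindent\textbf{Step 5.}
It remains to find the other lengths.
If $s\leq n^{0.9}$, then $K\ell=O(d\log^2n)=o(n)$, and Lemma~\ref{lem:pan} applies.

Suppose that $s>n^{0.9}$, so that $L\leq t_0$.
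Steps~3 and~4 produce a sequence of cycles leading from $C_0$ to a Hamilton cycle, and by (T1) consecutive lengths differ by at most $L$.
Each of these cycles contains all $t_0$ paths $a_ju_jb_j$.
Replacing any number of these by the edges $a_jb_j$, we obtain every length from $|V(C_0)|$ to $n$.
For $3\leq k<|V(C_0)|$, take a subpath of $C_0$ with $k-2$ vertices, with ends $x$ and $y$.
By (Z2), some edge of $Z(x,y)$ lies on a middle path and avoids $U$, and so it avoids $C_0$.
This edge closes the subpath into a cycle of length $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $s=\defi(H)$.
By~\eqref{eq:def} we have $s\leq n-2d$.
Put $c_n=(d-\sqrt{n(s+\frac12\log n)})/\sqrt n$.
Since
\[\sqrt{n(n-2d+\tfrac12\log n)}=(\sqrt2-1)n-\bigl((\sqrt2+1)c+o(1)\bigr)\sqrt n,\]
we have $c_n\geq(2+\sqrt2)c-o(1)$, and $c_n\to(2+\sqrt2)c$ if $s=n-2d$.
Pass to a subsequence along which $c_n$ converges or tends to infinity.
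If $c_n\to\infty$, then~\eqref{eq:aas} holds and we are done.
Otherwise $s=\Theta(n)$, so $\sigma\to2-\sqrt2$.
Both assertions now follow from Theorem~\ref{thm:def}, because $H_{d,n-2d}=K_{d,n-d}$ and $\sqrt2(2+\sqrt2)/(2-\sqrt2)=4+3\sqrt2$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

For $r=2$, our proof uses only two facts about $G_{n,2}$: its distribution is invariant under relabelling, and it satisfies Lemma~\ref{lem:cycles}.
Consider instead the graph of a uniform permutation conditioned to have no cycles of length one or two, as in~\cite{DK}.
In the proof of Lemma~\ref{lem:cycles}, the factors $1/(2k_j)$ become $1/k_j$, and $a_n$ becomes the probability of the conditioning event, which is $e^{-3/2}+O(1/n)$.
So the lemma holds with $\mu=\frac12\log n$, and the rest of the argument is unchanged.
Hence Theorem~\ref{thm:two} holds for this model with $d=\sqrt{n\log n/2}+(c+o(1))\sqrt n$ and the same limit $\Phi(\sqrt2\,c)$.

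Our results show that $K_{d,n-d}$ minimises the probability of Hamiltonicity up to an additive error $o(1)$.
We do not know whether the error term is needed.

\begin{question}
Let $r\in\{1,2\}$, let $n$ be large with $rn$ even, and let $d<n/2$.
Among all $n$-vertex graphs $H$ with $\delta(H)\geq d$, does $K_{d,n-d}$ minimise the probability that $H\cup G_{n,r}$ is Hamiltonian?
\end{question}

It would also be interesting to find the critical window for random clique factors, for which the first-order threshold is given in~\cite{MYZ}.

\begin{thebibliography}{99}

\bibitem{BFM} T.~Bohman, A.~Frieze and R.~Martin, How many random edges make a dense graph Hamiltonian?, \emph{Random Structures Algorithms} \textbf{22} (2003), 33--42.

\bibitem{Dirac} G.~A.~Dirac, Some theorems on abstract graphs, \emph{Proc.\ London Math.\ Soc.\ (3)} \textbf{2} (1952), 69--81.

\bibitem{DK} N.~Dragani\'c and P.~Keevash, P\'osa rotation through a random permutation, arXiv:2502.00489 (2025).

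\bibitem{EG} A.~Espuny D\'iaz and A.~Gir\~ao, Hamiltonicity of graphs perturbed by a random regular graph, \emph{Random Structures Algorithms} \textbf{62} (2023), 857--886.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{HLMM} C.~Henderson, S.~Longbrake, D.~Mao and P.~Morawski, Hamilton cycles in regular graphs perturbed by a random 2-factor, arXiv:2506.21756 (2025).

\bibitem{KKS} M.~Krivelevich, M.~Kwan and B.~Sudakov, Cycles and matchings in randomly perturbed digraphs and hypergraphs, \emph{Combin.\ Probab.\ Comput.} \textbf{25} (2016), 909--927.

\bibitem{MYZ} D.~Mao, F.~Yuan and W.~Zhou, Pancyclicity of graphs perturbed by a random $F$-factor, arXiv:2606.02160 (2026).

\bibitem{McD} C.~McDiarmid, Concentration for independent permutations, \emph{Combin.\ Probab.\ Comput.} \textbf{11} (2002), 163--178.

\bibitem{Posa} L.~P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} \textbf{14} (1976), 359--364.

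\bibitem{RW92} R.~W.~Robinson and N.~C.~Wormald, Almost all cubic graphs are Hamiltonian, \emph{Random Structures Algorithms} \textbf{3} (1992), 117--125.

\bibitem{RW94} R.~W.~Robinson and N.~C.~Wormald, Almost all regular graphs are Hamiltonian, \emph{Random Structures Algorithms} \textbf{5} (1994), 363--374.

\end{thebibliography}

\end{document}
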